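\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{lemmaa}{Lemma A}

\newcommand{\spaceP}{\mathcal{P}}
\newcommand{\spaceQ}{\mathcal{Q}}
\newcommand{\Fix}{{\rm Fix}}
\newcommand{\Gt}{\widetilde{G}}

\begin{document}

\title{Transitive projective planes and polarities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\spaceP$ be a finite projective plane with a point-transitive collineation group. We prove that $\spaceP$ has an abelian Singer group if and only if it has an orthogonal polarity. If the order of $\spaceP$ is $m^{2^j}$, with $m$ not a square, then this happens exactly when $\spaceP$ is self-dual and has a collineation of order $2^j$. In particular every self-dual transitive plane of non-square order comes from an abelian difference set. We also prove that a transitive plane is Desarguesian as soon as two distinct involutions fix a common point.
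\end{abstract}

\section{Introduction}

A theorem of Ostrom and Wagner, dating from 1959, says that a finite projective plane with a $2$-transitive collineation group is Desarguesian \cite{oswa}. The conjecture that grew out of it asks for much more. Call a finite plane {\it transitive} if some collineation group is transitive on its points; then every transitive plane should be Desarguesian.

The conjecture has been approached from two sides. The first is group theory. Kantor showed that a non-Desarguesian plane with a point-primitive group has a prime number of points \cite{kantor}. Gill showed that a transitive group $G$ on a non-Desarguesian plane has $2$-rank at most $1$ \cite{gillrank}, and that if $G$ is insoluble then $G/O(G)$ is $SL_2(5)$ or $SL_2(5).2$ \cite{gillinsol}.

The second is the theory of difference sets. Here one assumes that the plane has an abelian {\it Singer group}, that is, an abelian collineation group which is regular on points. Hall's multiplier theorem \cite{hall,bruck} is then available, and it places severe restrictions on the order of the plane \cite{jv,wilbrink,gordon,peluse}.

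The two approaches do not meet. The group theory does not produce a Singer group, still less an abelian one, and the multiplier theorem needs commutativity. Our main result joins them for self-dual planes, with one proviso when the order is a square. A polarity of a plane of order $x$ has at least $x+1$ absolute points, and it is called {\it orthogonal} if it has exactly $x+1$.

\begin{theorema}
Let $\spaceP$ be a transitive projective plane of order $x=m^{2^j}$, where $j\geq 0$ and $m$ is not a square. The following are equivalent:
\begin{enumerate}
\item $\spaceP$ has an abelian Singer group;
\item $\spaceP$ has an orthogonal polarity;
\item $\spaceP$ is self-dual and has a collineation of order $2^j$.
\end{enumerate}
\end{theorema}

That (1) implies (2) and (3) is classical; the converses are new, as far as we know. No relation is assumed between the duality and the transitive group. When $j=0$, condition (3) is self-duality alone, which for a transitive plane means that the incidence graph is vertex-transitive.

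\begin{corollary}\label{C: nonsquare}
Let $\spaceP$ be a projective plane of non-square order $x$ whose incidence graph is vertex-transitive. Then $\spaceP$ is the development of an abelian difference set, and every prime divisor of $x$ is a multiplier. Consequently:
\begin{enumerate}
\item if $x\leq 2\cdot 10^{10}$ then $x$ is a prime power;
\item if $x$ is even then $x=2$ or $8\mid x$, and if $3\mid x$ then $x=3$ or $9\mid x$.
\end{enumerate}
\end{corollary}

To handle square orders we need precise information about involutions. The next theorem says that a single involution forces a transitive plane to contain the Baer subplane partition and the arcs that a Singer cycle produces in $PG(2,u^2)$.

\begin{theoremb}
Let $G$ be a point-transitive collineation group of a non-Desarguesian plane of order $x$, and let $z\in G$ be an involution. Then $x=u^2$ and $G=B\rtimes C_G(z)$, where $B$ is a semi-regular abelian group of order $u^2-u+1$ inverted by $z$. The Baer subplanes of the involutions of $G$ partition the plane, the point orbits of $B$ are arcs, and $C_G(z)/\langle z\rangle$ acts faithfully and transitively on the Baer subplane of $z$.
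\end{theoremb}

The two theorems give the following criteria for a plane to be Desarguesian.

\begin{corollary}\label{C: criteria}
A transitive plane is Desarguesian if two distinct involutory collineations fix a common point, or if two distinct orthogonal polarities map some point to the same line.
\end{corollary}

The first criterion sharpens Gill's theorem on $2$-rank, since it does not require the involutions to commute; that theorem is used in its proof. The second contains Ho's theorem that a plane with two abelian Singer groups is Desarguesian \cite{ho98}. For planes already known to have an abelian Singer group, a criterion involving an extra polarity was given by Chan, Law and Wong \cite{clw}. Forerunners of Theorem B, in which $z$ is assumed to normalize a Singer group, are due to Jungnickel and Vedder \cite{jv} and to Ho \cite{ho93}.

We do not prove the conjecture itself. Theorem A splits it into two statements: that a transitive plane has an orthogonal polarity, and that a plane with an abelian Singer group is Desarguesian. Both remain open. (The analogue of the second for abelian groups of order $x(x-1)$ has recently been proved by Low and Schmidt \cite{ls}.)

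The paper is arranged as follows. Section \ref{S: framework} reduces the implication $(2)\Rightarrow(1)$ of Theorem A to Lemma A, a statement about normal subgroups of class $2$, which is proved in Section \ref{S: lemmaa}. Theorem B is proved in Section \ref{S: involutions}. In Section \ref{S: square} we use it to descend through Baer subplanes and complete the proof of Theorem A. The Classification of Finite Simple Groups enters only through Gill's theorem on $2$-rank, and is not needed when $x$ is not a square.

\section{Setting up the proof of Theorem A}\label{S: framework}

We first collect some general facts about groups and planes. We then study the normal subgroups of a transitive group, and finally bring in a polarity.

All groups and planes are finite. Throughout, $\spaceP$ is a projective plane of order $x$ with $v=x^2+x+1$ points. Collineations and correlations act on the right, and $\Fix(T)$ is the set of points and lines fixed by $T$. A point $\alpha$ is {\it absolute} for a correlation $\gamma$ if $\alpha\in\alpha\gamma$. We write $F(G)$ for the Fitting subgroup, $O(G)$ for the largest normal subgroup of odd order, $m_2(G)$ for the $2$-rank and $i(G)$ for the number of involutions of $G$.

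\subsection{Background on groups and planes}

Suppose that an involution $t$ acts on a group $N$ of odd order. By the Odd Order Theorem $N$ is soluble. We use the standard facts on coprime action \cite{gorenstein}: $N=[N,t]C_N(t)$ and $[[N,t],t]=[N,t]$; fixed points of $t$ lift from quotients; and $t$ inverts exactly $|N:C_N(t)|$ elements. In particular if $C_N(t)=1$ then $t$ inverts $N$, and $N$ is abelian.

Suppose next that $m_2(G)\leq 1$ and that $z\in G$ is an involution. By Sylow's theorem, any two involutions in a subgroup of $G$ are conjugate in that subgroup. Burnside's transfer theorem and the Brauer--Suzuki theorem give $G=O(G)C_G(z)$; see \cite{gorenstein,bs}.

\begin{lemma}\label{L: divides}
If $m_2(G)\leq 1$ and $H\leq G$ has even order, then $i(H)$ divides $i(G)$.
\end{lemma}
\begin{proof}
Take an involution $z\in H$, and put $N=O(G)$ and $M=N\cap H$. All involutions of $G$ lie in $Nz$, so $i(G)=|N:C_N(z)|$ and $i(H)=|M:C_M(z)|$. Let $V_1,V_2,\dots$ be the factors of the derived series of $N$. Intersecting this series with $M$ gives $z$-invariant subgroups $U_k\leq V_k$. By coprime action $i(G)=\prod|[V_k,z]|$ and $i(H)=\prod|[U_k,z]|$, and $[U_k,z]\leq[V_k,z]$.
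\end{proof}

The following facts about planes can be found in \cite{dembowski,hp}.
\begin{itemize}
\item A collineation fixes equally many points and lines. A collineation group has equally many orbits on points and on lines.
\item If $\Fix(T)$ contains a quadrangle then it is a subplane. A proper subplane has order at most $\sqrt{x}$. Hence a collineation fixing a Baer subplane pointwise, and one further point, is trivial.
\item An involutory collineation is either a perspectivity or fixes a Baer subplane pointwise.
\item If $x$ is not a square then every polarity is orthogonal (Baer \cite{baer}).
\item The number $v$ is coprime to $x+1$ and is not divisible by $9$. Each of its prime divisors is $3$ or is congruent to $1$ modulo $3$. If $x=u^2$ then $v$ is the product of the coprime numbers $u^2+u+1$ and $u^2-u+1$.
\end{itemize}

We need two counting results. The first is in the style of Delandtsheer and Doyen \cite{dd}, and the second goes back to Hoffman, Newman, Straus and Taussky \cite{hnst}.

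\begin{lemma}\label{L: pairs}
Let $U$ be a group acting on a projective plane with all point orbits of length $\rho$. For a line $\ell$, let $e(\ell)$ be the number of ordered pairs of distinct points of $\ell$ that lie in the same $U$-orbit. Then the average value of $e(\ell)$ is $\rho-1$.
\end{lemma}
\begin{proof}
Each point is the first member of $\rho-1$ such pairs, each pair lies on one line, and there are as many lines as points.
\end{proof}

\begin{lemma}\label{L: correlation}
If $x=u^2$ then the number of absolute points of any correlation $\gamma$ is congruent to $1$ modulo $u$.
\end{lemma}
\begin{proof}
Let $X$ be the matrix, indexed by points, whose $(\alpha,\beta)$ entry is $1$ if $\alpha\in\beta\gamma$ and $0$ otherwise. Then $X^TX=xI+J$. Since $\beta\in\alpha\gamma$ if and only if $\alpha\gamma^2\in\beta\gamma$, we have $X^T=QX$, where $Q$ is the permutation matrix of $\gamma^2$. So $X^2=xQ^{-1}$ on the space of vectors with coordinate sum zero, and each eigenvalue of $X$ on this space is $u$ times a root of unity. The remaining eigenvalue is $x+1$. Thus $({\rm tr}\,X-x-1)/u$ is a rational algebraic integer, and ${\rm tr}\,X$ is the number of absolute points.
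\end{proof}

\subsection{The transitive situation}

The following hypothesis is in force until the end of Proposition \ref{P: induction}.

\begin{hypothesis}\label{H: basic}
The collineation group $G$ is transitive on the points of $\spaceP$, and $m_2(G)\leq 1$.
\end{hypothesis}

Gill's theorem (\cite[Theorem A]{gillrank}, published as \cite[Theorem A]{gillinsol}) states that every point-transitive group on a non-Desarguesian plane satisfies this hypothesis. When $x$ is not a square one needs only Wagner's theorem \cite{wagner} that such a group contains no non-trivial perspectivity, for then it has odd order. We allow $\spaceP$ to be Desarguesian in Hypothesis \ref{H: basic}, because we shall pass to subplanes.

Observe that $G$ is also transitive on lines. The orbits of a normal subgroup of $G$, on points and on lines, therefore all have the same length, and this length divides $v$. In particular $O_2(G)=1$.

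\begin{lemma}\label{L: normal}
Let $R$ be a normal $r$-subgroup of $G$, for a prime $r$, with orbits of length $\rho$. Suppose that $R$ is not semi-regular. Then $r\geq 7$ and $\rho>x+\sqrt{x}+1$. Furthermore, if $1\neq T\leq R$ and $T$ fixes a point, then $\Fix(T)$ is a subplane.
\end{lemma}
\begin{proof}
Since $r$ divides $v$, either $r=3$ or $r\geq 7$. The group $Z(R)$ is non-trivial and normal in $G$, so its orbits have length at least $r$ and it fixes no line.

Let $T$ be as in the statement. Then $Z(R)$ permutes the fixed points of $T$, so there are at least $r$ of them. If they include no quadrangle then all but at most one of them lie on a line. This line is unique, and so is fixed by $Z(R)$, unless the fixed points are the three vertices of a triangle. Hence $\Fix(T)$ is a subplane, or else $r=3$ and $\Fix(T)$ is a triangle.

Now take a line $\ell$ and $1\neq g\in R_\ell$. Then $g$ fixes a point and, by the previous paragraph, it fixes at most $\sqrt{x}+1$ points of $\ell$. Each of the other points of $\ell$ lies in a $\langle g\rangle$-orbit of length at least $r$. Apply Lemma \ref{L: pairs} to $R$. As $G$ is transitive on lines, $e(\ell)$ does not depend on $\ell$, and so
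$$\rho-1=e(\ell)\geq (r-1)(x-\sqrt{x}).$$
If $r=3$ then $\rho=3$ and hence $x=2$, which is impossible because $3\nmid 7$. So $r\geq 7$, and $\rho-1\geq 6(x-\sqrt{x})>x+\sqrt{x}$ for all $x\geq 2$.
\end{proof}

For non-Desarguesian planes the next two lemmas are known \cite{cp,gillnilp,gilltrans}. We need them in the generality of Hypothesis \ref{H: basic}.

\begin{lemma}\label{L: semiregular}
Every abelian normal subgroup of $G$ is semi-regular. If $x$ is a square then $F(G)$ is semi-regular.
\end{lemma}
\begin{proof}
It is enough to consider a Sylow subgroup $R$ of the group in question. Suppose that $R$ is not semi-regular. If $R$ is abelian then $R_\alpha$ fixes the $\rho$ points of $\alpha R$, and these lie in a proper subplane. If $x=u^2$ then the prime power $\rho$ divides one of $u^2\pm u+1$. In both cases $\rho\leq x+\sqrt{x}+1$, contrary to Lemma \ref{L: normal}.
\end{proof}

\begin{lemma}\label{L: fitting}
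We have $C_G(F(G))\leq F(G)$.
\end{lemma}
\begin{proof}
It suffices to show that $G$ has no component $L$. Such an $L$ would contain an involution $z$, with $L=O(L)C_L(z)$ and $O(L)\leq Z(L)$. Then $z\in Z(L)\leq F(G)$, whereas $O_2(G)=1$.
\end{proof}

\begin{lemma}\label{L: baer}
Let $z\in G$ be an involution. Then $x=u^2$, $\Fix(z)$ is a Baer subplane, and $C_G(z)$ is transitive on its points. For each point $\alpha$ we have $i(G)=(u^2-u+1)\,i(G_\alpha)$.
\end{lemma}
\begin{proof}
The involutions of a point stabilizer are conjugate in that stabilizer, so $C_G(z)$ is transitive on the fixed points of $z$. If $z$ were a perspectivity then $C_G(z)$ would fix its centre, which is not its only fixed point. So $\Fix(z)$ is a Baer subplane. Counting pairs consisting of an involution and a point that it fixes gives $(u^2+u+1)\,i(G)=v\,i(G_\alpha)$.
\end{proof}

\subsection{Orthogonal polarities}

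In this subsection $\pi$ is an orthogonal polarity that normalizes $G$, and $\Gt=G\langle\pi\rangle$. The group $C_G(\pi)$ permutes the $x+1$ absolute points of $\pi$. We repeatedly use the fact that $x+1$ is coprime to $v$.

\begin{lemma}\label{L: inverts}
Let $N\leq G$ be normal in $\Gt$.
\begin{enumerate}
\item If $N$ is semi-regular then $N$ is abelian and is inverted by $\pi$.
\item If $G=NC_G(\pi)$ then $N$ is transitive.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), $|N|$ divides $v$ and so is odd, while $|C_N(\pi)|$ divides both $v$ and $x+1$. In (2), $C_G(\pi)$ is transitive on the set of $N$-orbits, so all $N$-orbits contain equally many absolute points. The number of $N$-orbits thus divides both $x+1$ and $v$.
\end{proof}

If $F(G)$ is semi-regular then Lemma \ref{L: inverts} leads quickly to an abelian Singer group. For non-square orders, however, Lemma \ref{L: semiregular} does not give this, and we have to exclude a normal subgroup of Heisenberg type. This is the purpose of the next lemma, in which no polarity appears.

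\begin{lemmaa}
Let $A\leq Z(G)$, and let $W$ be a normal subgroup of $G$ containing $A$ such that $E=W/A$ is an elementary abelian $r$-group of order $s^2>1$. Suppose that there is a homomorphism $\lambda:[W,W]\to\mathbb{F}_r$ for which the alternating form
$$(gA,hA)\mapsto\lambda([g,h])$$
on $E$ is non-degenerate. Then $|W_\alpha|<s$ for every point $\alpha$.
\end{lemmaa}

We prove Lemma A in Section \ref{S: lemmaa}. Granting it, we obtain the following.

\begin{proposition}\label{P: polarity}
The group $[G,\pi]$ is an abelian Singer group, and it is inverted by $\pi$.
\end{proposition}
\begin{proof}
Suppose first that $x$ is a square, and put $F=F(G)$. By Lemmas \ref{L: semiregular} and \ref{L: inverts}, $F$ is semi-regular, abelian and inverted by $\pi$. Inversion commutes with every automorphism of $F$, so $[G,\pi]\leq C_G(F)\leq F$ by Lemma \ref{L: fitting}. Also $F=[F,\pi]$, so $[G,\pi]=F$. Every $G$-conjugate of $\pi$ now lies in $F\pi$ and, as $|F|$ is odd, is $F$-conjugate to $\pi$. Thus $G=FC_G(\pi)$, and $F$ is transitive by Lemma \ref{L: inverts}.

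Now suppose that $x$ is not a square. By Lemma \ref{L: baer}, $|G|$ is odd. Thus $G=[G,\pi]C_G(\pi)$, and $[G,\pi]$ is transitive by Lemma \ref{L: inverts}. Since $[[G,\pi],\pi]=[G,\pi]$, we may assume that $G=[G,\pi]$.

Let $A$ be maximal among the abelian normal subgroups of $\Gt$ contained in $G$. It is semi-regular by Lemma \ref{L: semiregular}, so it is inverted by $\pi$. It is therefore centralized by $[G,\pi]=G$. If $A=G$ then we are done.

Otherwise let $E=W/A$ be a minimal normal subgroup of $\Gt/A$ contained in $G/A$. Since $G$ is soluble, $E$ is an elementary abelian $r$-group for some odd prime $r$. By the choice of $A$, the group $W$ is non-abelian. So $[W,W]$ is a non-trivial elementary abelian $r$-subgroup of $A$. Choose a non-zero homomorphism $\lambda:[W,W]\to\mathbb{F}_r$, and consider the non-zero alternating form $(gA,hA)\mapsto\lambda([g,h])$ on $E$. This form is preserved by $G$ and is multiplied by $-1$ by $\pi$. Its radical is thus $\Gt$-invariant, and so is zero.

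Both eigenspaces of $\pi$ on $E$ are totally isotropic, so both have order $s$, where $|E|=s^2$. Since $C_A(\pi)=1$, it follows that $C_W(\pi)$ is an $r$-group of order $s$. Now $r$ divides $|A|$, which divides $v$, so $r$ does not divide $x+1$. Hence $C_W(\pi)$ fixes an absolute point $\alpha$. Then $|W_\alpha|\geq s$, contradicting Lemma A.
\end{proof}

\section{The proof of Lemma A}\label{S: lemmaa}

We keep the notation of Lemma A and write $a=|A|$. Since $A$ is central in $G$, it is semi-regular on points and on lines. Since $1\neq[W,W]\leq A$, the prime $r$ divides $a$.

For a point $\alpha$ we have $[W_\alpha,W_\alpha]\leq W_\alpha\cap A=1$. So $W_\alpha$ is abelian, and it embeds in $E$ as a totally isotropic subspace. In particular $|W_\alpha|\leq s$. For the rest of this section we suppose that equality holds, and we seek a contradiction.

Let $\mathcal{S}$ be the set of point stabilizers in $W$. Its members are conjugate in $G$, and there are at least two of them because $W$ acts faithfully. They lie in the Sylow $r$-subgroup of the nilpotent group $W$, so Lemma \ref{L: normal} applies. Thus $r\geq 7$, and for $S\in\mathcal{S}$ the structure $\Fix(S)$ is a subplane. Its order $y$ does not depend on $S$. Line stabilizers in $W$ also have order $s$, and it follows that $\mathcal{S}$ is also the set of line stabilizers.

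The idea is to pass to a subplane on which distinct stabilizers meet trivially, and there to evaluate Lemma \ref{L: pairs} exactly. Among the intersections of two distinct members of $\mathcal{S}$, choose one of largest order, $T$ say. Put
$$\sigma=s/|T|,\qquad U=C_W(T),\qquad \spaceQ=\Fix(T).$$
Then $r$ divides $\sigma$, and any two distinct members of $\mathcal{S}$ that contain $T$ intersect in $T$. By Lemma \ref{L: normal}, $\spaceQ$ is a subplane (it is $\spaceP$ if $T=1$); let $w$ be its order. If $T\leq S\in\mathcal{S}$ then $\Fix(S)$ is a proper subplane of $\spaceQ$, because another member of $\mathcal{S}$ contains $T$. Hence $w\geq y^2$.

The group $U$ contains $A$ and acts on $\spaceQ$. If $\beta$ is a point of $\spaceQ$ then the abelian group $W_\beta$ contains $T$, and so lies in $U$. Thus the orbit $\beta U$ is a union of $t$ orbits of $A$, where $t=|U|/(as)$. The image of $U$ in $E$ is orthogonal to the image of $T$, so $|U|/a\leq s^2/|T|$. In other words $t\leq\sigma$.

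\begin{lemma}\label{L: exact}
We have $t=\sigma$ and $w-y=a$.
\end{lemma}
\begin{proof}
Let $\ell$ be a line of $\spaceQ$ and put $S=W_\ell$. We compute $e(\ell)$ for the action of $U$ on $\spaceQ$.

For $1\neq c\in A$ there is exactly one point $\beta$ such that $\beta$ and $\beta c$ both lie on $\ell$, namely $\beta=\ell\cap\ell c^{-1}$. Both lines are fixed by $S$, so $\beta$ and $\beta c$ lie in $\Fix(S)$. Hence $\ell$ carries exactly $a-1$ ordered pairs of distinct points in a common $A$-orbit, and all of these lie in $\Fix(S)$.

Let $\beta$ be one of the $w-y$ points of $\spaceQ$ that lie on $\ell$ but not in $\Fix(S)$. Then $S_\beta=S\cap W_\beta=T$. So $\beta S$ consists of $\sigma$ points of $\ell$, none of them in $\Fix(S)$. By the previous paragraph each of them is the only point of $\ell$ in its $A$-orbit. But $\beta S\subseteq\beta U$, and $\beta U$ is a union of $t\leq\sigma$ orbits of $A$. We conclude that $t=\sigma$ and that $\beta U\cap\ell=\beta S$.

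Finally let $\beta$ be a point of $\ell$ in $\Fix(S)$, and suppose that $\beta g\in\ell$ for some $g\in U$. By what we have just shown, $\beta g$ also lies in $\Fix(S)$. So $S^g=W_{\beta g}=S$, and $[S,g]\leq S\cap A=1$. The image of $S$ in $E$ is its own orthogonal complement, so $g\in SA$ and $\beta g\in\beta A$.

Altogether $e(\ell)=(a-1)+(w-y)(\sigma-1)$, for every line $\ell$ of $\spaceQ$. The orbits of $U$ on the points of $\spaceQ$ have length $a\sigma$, so Lemma \ref{L: pairs} shows that this number equals $a\sigma-1$. As $\sigma>1$, we get $w-y=a$.
\end{proof}

We can now finish the proof. The group $A$ is semi-regular on $\Fix(S)$, so $a$ divides the odd number $y^2+y+1$. Also $a=w-y\geq y^2-y$. If $a$ were a proper divisor then $3(y^2-y)\leq y^2+y+1$, so that $y=2$ and $a=1$; but $r$ divides $a$. Thus $a=y^2+y+1$ and $w=(y+1)^2$.

The number of points of $\spaceQ$ is therefore
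$$w^2+w+1=a(y^2+3y+3).$$
It is divisible by the orbit length $a\sigma$, so $r$ divides $y^2+3y+3$. Since $r$ is odd and divides $a$, it divides $y+1$. This is absurd, because $a\equiv 1\pmod{y+1}$.

Lemma A is proved, and with it Proposition \ref{P: polarity}.

\section{Involutions}\label{S: involutions}

In this section $z$ is an involution in $G$ and $C=C_G(z)$. By Lemma \ref{L: baer}, $x=u^2$ and $\spaceP_0=\Fix(z)$ is a Baer subplane. In view of Gill's theorem, the following proposition implies Theorem B.

\begin{proposition}\label{P: involution}
\begin{enumerate}
\item $G=B\rtimes C$, where $B$ is a characteristic, semi-regular, abelian subgroup of order $u^2-u+1$ which is inverted by $z$.
\item Each point and each line is fixed by exactly one involution of $G$. So each point can be written uniquely as $\alpha b$, with $\alpha$ a point of $\spaceP_0$ and $b\in B$; likewise for lines.
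\item For a point $\alpha$ and a line $\ell$ of $\spaceP_0$, the set
$$M(\alpha,\ell)=\{b\in B:\alpha b\in\ell\}$$
is empty, or $\{1\}$, or of the form $\{b,b^{-1}\}$ with $b\neq 1$. In particular the point orbits of $B$ are arcs.
\item $C/\langle z\rangle$ acts faithfully on $\spaceP_0$, and satisfies Hypothesis \ref{H: basic} there.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $F=F(G)$, which is semi-regular by Lemma \ref{L: semiregular}, and let $\alpha$ be a point of $\spaceP_0$. The involutions of $F\rtimes G_\alpha$ are the products $fh$, where $h\in G_\alpha$ is an involution and $f\in F$ is inverted by $h$. Hence
$$i(FG_\alpha)=|F:C_F(z)|\,i(G_\alpha).$$
By Lemmas \ref{L: divides} and \ref{L: baer}, $|F:C_F(z)|$ divides $u^2-u+1$. On the other hand $C_F(z)$ is semi-regular on $\spaceP_0$, so its order divides $u^2+u+1$. Thus $C_F(z)$ is a Hall subgroup of the nilpotent group $F$, and $F=C_F(z)\times B$ where $B$ is a Hall subgroup with $C_B(z)=1$. So $B$ is characteristic in $G$, abelian, and inverted by $z$.

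The automorphism of $F$ induced by $z$ commutes with all automorphisms of $F$. For $g\in G$ it follows that $zz^g\in C_G(F)\leq F$. This element is inverted by $z$, so it lies in $B$. The involutions of $G$ are therefore the elements of $Bz$, and these are all conjugate under $B$. Hence $G=B\rtimes C$. Since $B$ is semi-regular, no two involutions fix a common point or a common line. Point and line stabilizers have odd index, so each contains exactly one involution. Now Lemma \ref{L: baer} gives $|B|=i(G)=u^2-u+1$. This proves (1) and (2).

Applying $z$ shows that $M(\alpha,\ell)$ is closed under inversion. Suppose that it contains distinct elements $b$ and $c$, and put $d=b^{-1}c$. The points $\alpha b$ and $\alpha c^{-1}$ lie on $\ell$, and so do their images $\alpha c$ and $\alpha b^{-1}$ under $d$. So both points equal $\ell\cap\ell d^{-1}$, and $c=b^{-1}$. This proves (3).

Let $Y$ be the kernel of the action of $C$ on $\spaceP_0$. Take a line $\ell$ of $\spaceP_0$ and a point $\alpha b$ of $\ell$ outside $\spaceP_0$. The $Y$-orbit of $\alpha b$ is regular and lies in $\alpha M(\alpha,\ell)$, so $Y=\langle z\rangle$. We know that $C$ is transitive on the points of $\spaceP_0$.

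It remains to check that $m_2(C/\langle z\rangle)\leq 1$. If not, then $C$ contains a quaternion group $Q$ of order $8$ with centre $\langle z\rangle$. Let $V$ be a $Q$-composition factor of $B$, so that $z$ acts on $V$ as $-1$. After extending scalars, an element of order $4$ has two eigenspaces on $V$, and these are interchanged by $Q$. So $\dim V$ is even, and $|B|$ is a square. But $(u-1)^2<|B|<u^2$.
\end{proof}

\section{Self-dual planes}\label{S: square}

The last ingredient is a way of finding an orthogonal polarity. We obtain it by lifting one from a Baer subplane.

\begin{proposition}\label{P: induction}
Let $x=m^{2^j}$, with $m$ not a square, and suppose that $G$ contains an element of order $2^j$. Let $\Gt$ be a group of collineations and correlations whose collineations form the subgroup $G$, of index $2$. Then $\Gt$ contains an orthogonal polarity.
\end{proposition}
\begin{proof}
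We use induction on $j$. If $j=0$ then $|G|$ is odd by Lemma \ref{L: baer}. Any involution in $\Gt$ is then a polarity, and is orthogonal by Baer's theorem.

Let $j\geq 1$, let $z$ be the involution in a cyclic subgroup of $G$ of order $2^j$, and use the notation of Section \ref{S: involutions}. All involutions of $G$ are conjugate in $G$, so $C$ has index $2$ in $C_{\Gt}(z)$. By Proposition \ref{P: involution}(4), the inductive hypothesis applies to $C_{\Gt}(z)/\langle z\rangle$ acting on $\spaceP_0$. So there is a correlation $\delta\in C_{\Gt}(z)$, with $\delta^2\in\langle z\rangle$, that induces an orthogonal polarity of $\spaceP_0$.

By Proposition \ref{P: polarity} this polarity inverts an abelian Singer group of $\spaceP_0$ contained in $C/\langle z\rangle$. The preimage of that group in $C$ has the form $A\times\langle z\rangle$. Here $A$ is abelian of odd order, is regular on the points of $\spaceP_0$, and is inverted by $\delta$.

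For a point $\alpha$ of $\spaceP_0$ put $M_\alpha=M(\alpha,\alpha\delta)$. For $b\in B$, let $\mu(b)$ be the number of points $\alpha$ of $\spaceP_0$ with $b\in M_\alpha$.

{\bf Step 1}: {\it We have $\mu(1)=u+1$ and $\sum_{b\in B}\mu(b)=u^2+1$.}

The first equation holds because the polarity of $\spaceP_0$ is orthogonal. For the second, fix a point $\alpha_0$ of $\spaceP_0$ and write $\alpha=\alpha_0a$ with $a\in A$. Then $\alpha\delta=\alpha_0\delta a^{-1}$. So $b\in M_\alpha$ if and only if the point $\alpha_0aba=(\alpha_0a^2)b^a$ lies on $\alpha_0\delta$. As $(a,b)$ runs through $A\times B$, this point runs once through the points of $\spaceP$. So the sum is the number of points on a line.

{\bf Step 2}: {\it The correlation $\delta$ is a polarity, and $\mu$ vanishes outside $B_+\cup B_-$, where $B_\pm=\{b\in B:b^\delta=b^{\pm1}\}$.}

Let $b\in M_\alpha$. Applying $\delta$ to the incidence $\alpha b\in\alpha\delta$ gives $\alpha\in\alpha\delta b^\delta$, so that $(b^\delta)^{-1}\in M_\alpha$. Proposition \ref{P: involution}(3) now gives $b^\delta=b^{\pm1}$, and so $\delta^2$ centralizes $b$. By Step 1 we can take $b\neq 1$. Hence $\delta^2\neq z$, and $\delta^2=1$.

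In particular $B=B_+\times B_-$. Write $n_\pm=|B_\pm|$, and note that
$$n_+n_-=u^2-u+1\equiv 1\pmod u.$$
The element $\delta z$ is also a polarity. Replacing $\delta$ by $\delta z$ leaves $\mu$ unchanged and interchanges $B_+$ and $B_-$.

{\bf Step 3}: {\it If $1\neq g\in B_+$ then $\mu(g)\equiv n_-\pmod u$. If $1\neq g\in B_-$ then $\mu(g)\equiv n_+\pmod u$.}

Take any $g\in B_+$. The point $\alpha b$ is absolute for $\delta g$ if and only if $b(b^\delta)^{-1}g^{-1}\in M_\alpha$. The map $b\mapsto b(b^\delta)^{-1}$ is a homomorphism from $B$ onto $B_-$ with kernel $B_+$. So the number of absolute points of $\delta g$ is
\begin{equation}\label{E: absolute}
n_+\sum_{c\in B_-}\mu(cg^{-1}).
\end{equation}
If $g\neq 1$ then, by Step 2, only the term $c=1$ can be non-zero, and (\ref{E: absolute}) equals $n_+\mu(g^{-1})=n_+\mu(g)$. By Lemma \ref{L: correlation} this is congruent to $1$ modulo $u$. The first assertion follows, and the second is the same assertion for $\delta z$.

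{\bf Step 4}: {\it One of $\delta$ and $\delta z$ is orthogonal.}

We may assume that $n_+\leq n_-$, so that $n_+<u$. By Step 3, $\mu(g)\geq n_+$ for $1\neq g\in B_-$. These elements therefore contribute at least
$$(n_--1)n_+=u^2-u+1-n_+$$
to the sum $\sum_{b\neq 1}\mu(b)$, which equals $u^2-u$ by Step 1. So the $n_+-1$ non-trivial elements of $B_+$ contribute at most $n_+-1$.

Suppose that $n_+>1$. For $1\neq g\in B_+$ we have $\mu(g)\equiv n_-\not\equiv 0\pmod u$, so $\mu(g)\geq 1$. Equality must then hold for every such $g$. This gives $n_-\equiv 1\pmod u$, and hence $n_+\equiv 1\pmod u$, contradicting $1<n_+<u$.

Thus $n_+=1$ and $B_-=B$. Taking $g=1$ in (\ref{E: absolute}), we find that $\delta$ has $\sum_{b\in B}\mu(b)=x+1$ absolute points.
\end{proof}

\begin{proof}[Proof of Theorem A]
Assume (1). Identify the points with the elements of the Singer group $S$, written additively, so that the lines are the translates of a difference set $D$. The map
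$$a\mapsto\{b\in S:a+b\in D\}$$
defines a polarity that inverts $S$. Its absolute points are the $x+1$ solutions of $2a\in D$, and so (2) holds.

By the multiplier theorem \cite{hall,bruck}, multiplication by any prime divisor of $x$ is a collineation of $\spaceP$. Hence so is multiplication by $m^3$. Its $2^j$-th power is multiplication by $x^3$, which is trivial. If $j\geq 1$ and $x=u^2$, then its $2^{j-1}$-th power is multiplication by $u^3$. This is non-trivial, since $u^3\equiv-1\pmod{u^2-u+1}$. So (3) holds.

If $\spaceP$ is Desarguesian then (1) holds by Singer's theorem \cite{singer}, and there is nothing more to prove. Otherwise the full collineation group $G$ of $\spaceP$ satisfies Hypothesis \ref{H: basic}, and it is normalized by every correlation. Then (3) implies (2) by Proposition \ref{P: induction}, and (2) implies (1) by Proposition \ref{P: polarity}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C: nonsquare}]
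The plane is transitive and self-dual, so Theorem A applies with $j=0$. The remaining statements hold for every plane with an abelian Singer group and non-square order: (1) is due to Gordon \cite{gordon}, and (2) to Jungnickel and Vedder \cite{jv} and Wilbrink \cite{wilbrink}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C: criteria}]
Let $G$ be the full collineation group of a non-Desarguesian transitive plane. By Proposition \ref{P: involution}(2), no two involutions of $G$ fix a common point.

Let $\pi$ and $\pi'$ be orthogonal polarities. By Proposition \ref{P: polarity}, $S=[G,\pi]$ is an abelian Singer group, and it is normal in $G\langle\pi\rangle=G\langle\pi'\rangle$. By Lemma \ref{L: inverts} both polarities invert $S$. So $\pi\pi'$ centralizes $S$, and therefore lies in $S$. If $\pi$ and $\pi'$ agree at a point then $\pi\pi'$ fixes that point, and so $\pi=\pi'$.
\end{proof}

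The last argument also recovers Ho's theorem \cite{ho98}. Any abelian Singer group $S'$ is inverted by an orthogonal polarity $\pi'\in\pi S$, and so $S'=[S',\pi']\leq S$.

We end with an example which shows why condition (3) of Theorem A involves a collineation of order $2^j$. Let $\spaceP=PG(2,u^2)$ with $u\equiv 2\pmod 3$. Write its Singer cycle as $S_0\times\langle t\rangle$, where $t$ has order $3$, and choose a difference set $D$ fixed by all multipliers. Let $\phi$ be multiplication by $u^2$. Then $G=S_0\langle t\phi\rangle$ is a non-abelian Singer group. The polarity $a\mapsto\{b:u^3a+b\in D\}$ normalizes $S_0$ and commutes with $t$ and $\phi$, so it normalizes $G$. Thus Proposition \ref{P: polarity} fails for arbitrary polarities, and Proposition \ref{P: induction} fails without the element of order $2^j$. To treat the remaining self-dual planes one would have to construct collineations outside the given group.

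\end{document}
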